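\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\C}{\mathbb{C}}
\nc{\Z}{\mathbb{Z}}
\nc{\PP}{\mathbb{P}}
\nc{\A}{\mathbb{A}}
\nc{\cO}{\mathcal{O}}
\nc{\cL}{\mathcal{L}}
\nc{\cJ}{\mathcal{J}}
\nc{\cZ}{\mathcal{Z}}
\nc{\HH}{\mathscr{H}}
\nc{\Hg}{\mathsf{H}}
\nc{\sG}{\mathsf{G}}
\nc{\vac}{|0\rangle}
\nc{\MSV}{\Omega^{\on{ch}}_X}
\nc{\MSVg}{\Omega^{\on{ch},g}_X}
\nc{\spec}{\on{Spec}}
\nc{\Hom}{\on{Hom}}
\nc{\Tor}{\on{Tor}}
\nc{\res}{\on{res}}
\nc{\tr}{\on{tr}}

\begin{document}

\title{Chiral de Rham Complex and Orbifold Correlation Functions}
\author{Claude}
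\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth projective variety with an action of a finite group $G$. To every family of pointed nodal curves with $G$--action, of any genus, we attach correlation functions on the cohomology of the twisted sectors of the chiral de Rham complex of $X$. They take values in the Hodge cohomology of the base, extend the twisted vertex operators of Frenkel and Szczesny, satisfy the Ward identities, and obey the sewing axiom to all orders. In conformal weight zero they are the degree zero Gromov--Witten classes of $[X/G]$ in all genera. Finally, we show that the classes of positive degree cannot in general be realized on this space of states.
\end{abstract}

\maketitle

\section{Introduction}

The chiral de Rham complex $\MSV$ of \cite{MSV} is expected to describe the half-twisted sigma model of a smooth variety $X$ at infinite volume (see \cite{Ka}, and \cite{Tan} for orbifolds). When a finite group $G$ acts on $X$, Frenkel and Szczesny \cite{FS} constructed a sheaf $\MSVg$ of twisted $\MSV$--modules for each $g\in G$. They proposed
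\[
\HH=\bigoplus_{[g]}(\HH^g)^{C(g)},\qquad \HH^g=H^*(X,\MSVg),
\]
as the space of states of a conformal field theory attached to $[X/G]$. In support of this they proved that the BRST cohomology of $\HH$ is the Chen--Ruan cohomology \cite{CR} as a graded vector space, and that the character of $\HH$ is the orbifold elliptic genus. The correlation functions of the theory, and with them the orbifold product, were left open.

In this paper we construct the theory in all genera, for $X$ projective. Let $C\to S$ be a family of nodal curves with an action of $G$, with marked points of monodromies $g_1,\dots,g_n$ and formal coordinates at these points. We define a map
\[
\Phi_C:\HH^{g_1}\otimes\dots\otimes\HH^{g_n}\longrightarrow\bigoplus_{p,q}H^q(S,\Omega^p_S).
\]
It takes the BRST operator to the de Rham differential of $S$, and satisfies the Ward identities. On the sphere it gives a perfect pairing between $\HH^g$ and $\HH^{g^{-1}}$, and it recovers the twisted vertex operators of \cite{FS}. When two marked points are sewn with parameter $q$, the correlation functions of the new curve are obtained, to all orders in $q$, by inserting the propagator
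\[
q^{L_0}\Big(1+\frac{dq}{q}\,\sG_0\Big).
\]
These are algebraic versions of the axioms of a topological conformal field theory (see \cite{Ge}). The precise statement is Theorem \ref{main}. No Calabi--Yau condition is needed, and $G$ is arbitrary.

On states of conformal weight zero we find
\[
\Phi_C(\alpha_1,\dots,\alpha_n)=\pi_*\Big(\prod_i\on{ev}_i^*\alpha_i\cdot c_{\on{top}}(E_C)\Big),
\]
where $E_C$ is the obstruction bundle on the space of equivariant maps $C\to X$ of degree zero. So the twisted sectors carry all degree zero Gromov--Witten classes of $[X/G]$. The Chen--Ruan product is the case of genus zero and three points. One would like to include maps of positive degree as well. We prove that this is impossible on the same space of states, already for $X=\PP^1$ (Theorem \ref{nogo}). This agrees with the expectation that instantons deform the differential which computes $\HH$, see \cite{MS3,FLN}.

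Our starting point is the description of $\MSV$ by Kapranov and Vasserot \cite{KV} as semi-infinite forms on the formal loop space, together with their factorization structure. We restrict such forms to the space of maps from a punctured curve and integrate. This follows the physical picture of \cite{FLN}, and is related to the computation of the chiral homology of chiral differential operators in \cite[\S4.8]{BD}. The restriction is not transversal. We show that its derived version has a single homology sheaf, which we identify canonically. This reduces the main identities to local statements, and it is also the source of the obstruction bundle.

For trivial $G$, genus zero correlation functions were considered in \cite{MS1}, and a perfect pairing was constructed in \cite{MS2}. For linear targets and smooth curves, trace maps on chiral homology were constructed in \cite{GL,Gui}. A gluing formula for chiral homology at a node is proved in \cite{Na}. To our knowledge, a system of correlation functions on $\HH$ satisfying the sewing axiom has not been constructed before, even for trivial $G$.

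\section{Twisted Sectors and Pointed Curves}

\subsection{Conventions}

Throughout, $X$ is a smooth complex projective variety with an action of a finite group $G$. A \emph{base} $S$ is a separated Deligne--Mumford stack of finite type over $\C$ with quasi-projective coarse space. It need not be reduced. Sheaves and the word ``locally'' refer to the \'etale topology. We write $\Omega_S$ for the graded sheaf of K\"ahler forms over $\C$, and
\[
\Hg(S)=\bigoplus_{p,q}H^q(S,\Omega_S^p).
\]
The de Rham differential $d$ is regarded as an operator on $\Hg(S)$. The \emph{degree} of a form is $p$, and signs follow the Koszul rule for $p+q$. A morphism $K\to K'\langle c\rangle$ in the derived category raises both $p$ and $q$ by $c$. Fundamental classes and traces are normalized so that transversal intersections correspond to products and a point has trace $1$. Ranks and dimensions are locally constant functions. We put $\Delta_k=\spec\C[s]/(s^k)$.

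\subsection{Reminder on twisted sectors}

Let $g\in G$ have order $m$, and let $\zeta=e^{2\pi i/m}$. Near a point of $X^g$ choose \'etale coordinates $x^j$ with $x^j\circ g=\zeta^{m_j}x^j$. The sheaf $\MSVg$ of \cite{FS} is a Fock module for the fields
\begin{gather*}
b^j(z)=\sum b^j_{-n}z^n,\qquad \phi^j(z)=\sum\phi^j_{-n}z^n,\\
a^j(z)=\sum a^j_nz^{-n-1},\qquad \psi^j(z)=\sum\psi^j_nz^{-n-1},
\end{gather*}
where $n\in m_j/m+\Z$ and $[a^j_n,b^j_{-n}]=[\psi^j_n,\phi^j_{-n}]=1$. In these coordinates it is freely generated over $\cO_{X^g}$ by $b^j_{-n}$ $(n>0)$, $\phi^j_{-n}$ $(n\ge0)$ and $a^j_n,\psi^j_n$ $(n<0)$. The degree of a monomial is the number of $\phi$'s minus the number of $\psi$'s. The operators
\[
Q=\sum a^j_n\phi^j_{-n},\qquad
\sG[\xi]=\on{Res}_z\xi(z)\sum_j\psi^j(z)\partial_zb^j(z),\qquad
L[\xi]=[Q,\sG[\xi]]
\]
are globally defined for $\xi\in\C((z))$. For $\xi=z^{n+1}$ we write $\sG_n$ and $L_n$. The eigenspaces $\HH^g_k$ of $L_0$ are finite-dimensional, and $\HH^g_0=\Hg(X^g)$. The twisted vertex operators of the untwisted sector $\HH^1$ on $\HH^g$ are denoted by $Y^g$.

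\subsection{Pointed curves}

A \emph{curve} over $S$ is a flat projective family $C\to S$ of nodal curves, possibly disconnected, with an action of $G$ over $S$. A \emph{point of type $g$} is a section $p$ of the smooth locus, fixed by $g$, such that its stabilizer in each fibre is $\langle g\rangle$ and $g$ acts on its tangent line by $\zeta$. A \emph{frame} at $p$ is a formal coordinate $t$ with $t\circ g=\zeta t$, and we put $z=t^m$. A \emph{pointed curve} has points $p_1,\dots,p_n$ with disjoint orbits, some of which are framed. For $p$ of type $g$ we set $\HH(p)=\HH^g$ if $p$ is framed, and $\HH(p)=\HH^g_0$ otherwise.

The basic example is $\PP_g=G\times_{\langle g\rangle}\PP^1$, where $g$ acts by $t\mapsto\zeta t$. Its points $0,\infty$ have types $g,g^{-1}$ and frames $t,t^{-1}$.

Let $\pi:M_C\to S$ be the space of locally constant equivariant maps $u$ from the fibres of $C$ to $X$. Locally on $S$ it is the product of $S$ with some fixed loci $X^H$, and $\pi$ is smooth and projective. It carries the vector bundle $E_C$ with fibres $H^1(C,u^*T_X)^G$, and evaluation maps $\on{ev}_i:M_C\to X^{g_i}$.

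Suppose that $C'\to S$ has framed points $p_+,p_-$ of types $g,g^{-1}$. Replacing their formal neighbourhoods by $t_+t_-=s$, and doing the same at all translates of this pair, we obtain the \emph{sewn curve} over $S\times\Delta_k$. We only consider sewn curves which are projective. This is automatic if $C'$, with its marked orbits, is stable.

\subsection{The main theorem}

\begin{theorem}\label{main}
To every pointed curve $C$ over a base $S$ one can attach an even linear map
\[
\Phi_C:\HH(p_1)\otimes\dots\otimes\HH(p_n)\to\Hg(S)
\]
with the following properties. (We extend $\Phi_C$ linearly over global forms on $S$.)
\begin{enumerate}
\item \emph{Naturality.} The maps $\Phi_C$ are compatible with base change, isomorphisms and permutations of the points, and are multiplicative in disjoint unions. They are unchanged if a point, its frame and its state are translated by the same element of $G$.

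\item \emph{Vacuum.} At a state of weight zero the frame may be forgotten. A point of type $1$ carrying the state $\vac$ may be forgotten.

\item \emph{Ward identities.} We have $d\,\Phi_C(v)=\Phi_C(Qv)$. Suppose that all points are framed and that their orbits meet every irreducible component of every fibre. Let $\widetilde\theta$ be an invariant vector field on the complement of these orbits which lifts a vector field $\theta$ on $S$, and let $\xi_i=\widetilde\theta(z_i)$. Then
\begin{gather*}
\iota_\theta\Phi_C(v)=-\sum_i\Phi_C\big(\sG[\xi_i]^{(i)}v\big),\\
\on{Lie}_\theta\Phi_C(v)=-\sum_i\Phi_C\big((L[\xi_i]+\sG[d_S\xi_i])^{(i)}v\big).
\end{gather*}

\item \emph{Two points.} The form $\eta=\Phi_{\PP_g}$ makes different weights orthogonal, and it pairs $\HH^g_k$ and $\HH^{g^{-1}}_k$ perfectly.

\item \emph{Three points.} Add to $\PP_g$ the point $t=\tau\ne0$ with the frame $z-\tau^m$. The correlation function of $a\in\HH^1$ at $\tau$, $v$ at $0$ and $w$ at $\infty$ is $\eta(Y^g(a,z)v,w)$, evaluated at $z^{1/m}=\tau$.

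\item \emph{Sewing.} If $C$ over $S\times\Delta_k$ is sewn from $C'$ at points of types $g,g^{-1}$, then
\[
\Phi_C(v)=\Phi_{C'}(v\otimes P_g).
\]
Here $P_g\in\Omega_{\Delta_k}\otimes\HH^g\otimes\HH^{g^{-1}}$ corresponds under $\eta$ to the operator $q^{L_0}(1+\frac{dq}{q}\sG_0)$ on $\HH^g$, with $q=s^m$.

\item \emph{Weight zero.} If $S$ is smooth and all $\alpha_i$ have weight zero, then
\[
\Phi_C(\alpha_1,\dots,\alpha_n)=\pi_*\Big(\prod_i\on{ev}_i^*\alpha_i\cdot c_{\on{top}}(E_C)\Big).
\]
\end{enumerate}
\end{theorem}

The operator in (6) is regular in $s$, because $\sG_0$ vanishes in weight zero. Properties (1)--(6) are proved in Section \ref{seccorr}, and (7) in Section \ref{secGW}.

\section{Semi-infinite Forms}

\subsection{Thickenings}

For a finite or countable set of variables $y$, let $\mathbb D_y$ be the union of the schemes $\spec\C[y_1,\dots,y_k]/(y_1^k,\dots,y_k^k)$.

\begin{definition}
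A \emph{thickening} over $S$ is a pair $(\cL,\cJ)$, where $\cJ\to S$ is representable, quasi-compact and separated, and $\cL$ is an inductive limit of nilpotent extensions of $\cJ$ over $S$. We require that locally $\cJ$ be \'etale over an affine space over $S$ of at most countable dimension, and that locally $\cL\simeq\cJ\times\mathbb D_y$.
\end{definition}

Such a local isomorphism is called a \emph{chart}. It consists of a retraction $\cL\to\cJ$ and \emph{normal coordinates} $y$. Let $\Omega_\cL$ be the inverse limit, in each degree, of the forms on the nilpotent extensions. In a chart it consists of formal series in $y,dy$ with coefficients in $\Omega_\cJ$. An $\Omega_\cL$--module is \emph{discrete} if each local section is killed by an open ideal.

Let $\delta_y$ be the continuous dual of $\Omega_{\mathbb D_y}$, and let $\vac\in\delta_y$ be evaluation at the origin. Then $\delta_y$ is freely generated from $\vac$ by the Lie derivatives and contractions along the $\partial/\partial y_j$, and its $d$--cohomology is $\C\vac$. For finitely many variables it is, up to a shift of degree, the top local cohomology of forms at the origin, and $\vac$ is the fundamental class $\prod dy_j/y_j$. In a chart we put
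\[
F=\Omega_\cJ\otimes\delta_y .
\]
This is a discrete $\Omega_\cL$--module with a differential $d$ and a vacuum $\vac$. We call a map of such modules \emph{closed} if it has degree zero and commutes with $d$.

\begin{lemma}\label{rigid}
\textup{(i)} Every homogeneous $\Omega_\cL$--linear endomorphism of $F$ is multiplication by a unique form. In particular there are none of negative degree. A closed endomorphism is multiplication by a function $f$ with $df=0$, and it is the identity if it fixes $\vac$.

\textup{(ii)} Up to a unique isomorphism, $(F,d,\vac)$ is independent of the chart.
\end{lemma}

\begin{proof}
For a discrete module $N$ we have, compatibly with $d$,
\begin{equation}\label{univ}
\Hom_{\Omega_\cL}(F,N)=\Hom_{\Omega_{\mathbb D_y}}(\delta_y,N),\qquad
\Hom_{\Omega_\cL}(N,F)=\Hom_{\Omega_\cJ}(N,\Omega_\cJ).
\end{equation}
The first formula holds because $\Omega_\cJ[y,dy]$ is dense in $\Omega_\cL$. The second holds because $F$ is the module of continuous $\Omega_\cJ$--linear maps $\Omega_\cL\to\Omega_\cJ$. Taking $N=F$ in the second gives $\on{End}F=\Omega_\cL$. A function with $df=0$ does not depend on $y$, so it is determined by $f\vac$. This proves (i).

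By the first formula $F$ depends only on the normal coordinates, and by the second only on the retraction. Any retraction, together with the normal coordinates of any chart, is again a chart: it defines an endomorphism of $\cJ\times\mathbb D_y$ over $\mathbb D_y$ which is the identity at $y=0$, and hence is invertible. So any two charts give isomorphic triples. Uniqueness follows from (i).
\end{proof}

We thus obtain a sheaf $F(\cL,\cJ)$ on $\cJ$, containing $\Omega_\cJ\vac$. A continuous vector field $\theta$ on $\cL$ has a unique contraction operator $\iota_\theta$ on $F$ of degree $-1$ satisfying the Leibniz rule over $\Omega_\cL$. Uniqueness follows from the lemma. For existence, write $\theta=\sum_j\theta(y_j)\partial_{y_j}+\sum_\alpha y^\alpha\theta_\alpha$, where the $\theta_\alpha$ are vector fields on $\cJ$, and contract term by term. The sum is finite on each section, since $\theta(y_j)\to0$. The element $\iota_{\theta_1}\cdots\iota_{\theta_\ell}\vac$ depends only on the classes of the $\theta_i$ in the normal bundle of $\cJ$, and it is killed by functions vanishing on $\cJ$.

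\subsection{Three operations}

Let $\varphi:\cL_1\to\cL_2$ be a morphism, and put $F_i=F(\cL_i,\cJ_i)$. We use three types of morphisms.

\smallskip
(A) \emph{Inverse image.} The map $\varphi$ may cover a morphism of bases, and locally some normal coordinates on $\cL_2$ pull back to normal coordinates on $\cL_1$. By the first formula in \eqref{univ}, semilinear maps $\varphi^{-1}F_2\to F_1$ correspond to endomorphisms of $F_1$. So there is a unique closed one preserving $\vac$.

\smallskip
(B) \emph{Direct image.} The map $\varphi$ restricts to an isomorphism $\cJ_1\simeq\cJ_2$. By the second formula in \eqref{univ}, $\Omega_{\cL_2}$--linear maps $F_1\to F_2$ correspond to endomorphisms of $F_1$. So again there is a unique closed one preserving $\vac$.

\smallskip
By construction, both maps respect the elements $\iota_{\theta_1}\cdots\iota_{\theta_\ell}\vac$, where the normal vectors $\theta_i$ are matched by $d\varphi$.

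\smallskip
(C) \emph{Change of support.} The base lies over $\Delta_k$ and is locally a product with $\Delta_k$; the case $k=1$ is allowed. Modulo $s$, the space $\cJ_1$ is closed in $\cJ_2$ and is locally cut out by $c$ of the \'etale coordinates. The map $\varphi$ identifies $\cL_1$ with the completion of $\cL_2$ along this closed subspace. We claim that there is a unique closed linear isomorphism
\begin{equation}\label{support}
F_1\simeq R\Gamma_{\cJ_1}F_2\langle c\rangle
\end{equation}
which, modulo $s$, takes $\vac$ to the fundamental class of $\cJ_1$ times $\vac$.

Indeed, lift the $c$ coordinates to coordinates $x'$ on $\cJ_2$, with zero locus $\cJ_0$. The right hand side of \eqref{support} is the sheaf $\Omega_{\cJ_0}\otimes\delta_{x'}\otimes\delta_y=F(\cL_1,\cJ_0)$. A retraction $\cL_1\to\cJ_0$ maps $\cJ_1$ isomorphically onto $\cJ_0$, since both are flat over $\Delta_k$ and agree modulo $s$. The second formula in \eqref{univ} now gives the isomorphism locally. It is unique, and therefore global, by Lemma \ref{rigid} and the following observation:
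\begin{equation}\label{mods}
\text{if $df=0$ and $f\equiv1$ modulo $s$, then $f=1$.}
\end{equation}
To see this, write $f=\sum f_is^i$ and look at the coefficient of $ds$. Forgetting supports in \eqref{support} gives a morphism $F_1\to F_2\langle c\rangle$.

\subsection{Formal loops}\label{loops}

By a \emph{divisor} on a curve $C$ we mean a $G$--stable closed subset which, locally on $S$, is the support of a relative effective Cartier divisor. It is \emph{ample} if it meets every irreducible component of every fibre. These notions do not change under nilpotent extension of $S$, since a relative Cartier divisor on a curve lifts locally on the base.

Let $D_0\subset D$ be divisors. Over an affine test scheme, let $\widehat D$ be the spectrum of the completion of $\cO_C$ along $D$. Following \cite{KV}, we consider the spaces of equivariant maps to $X$ listed below.
\begin{itemize}
\item $\cJ_D$ consists of maps from $\widehat D$.
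\item $\cL_{D_0,D}$ consists of maps from $\widehat D\setminus D_0$ which extend to $\widehat D$ modulo a nilpotent ideal of the test ring. We put $\cL_D=\cL_{D,D}$.
\item For ample $D_0$, $\cZ_{D_0}$ consists of maps from $C\setminus D_0$ which come from $M_C$ modulo a nilpotent ideal.
\end{itemize}

These spaces have \emph{linear charts}. A point of $X$ fixed by a subgroup $H$ has an $H$--stable neighbourhood with an equivariant \'etale map to its tangent space $T$. Locally near a given point of $\cJ_D$, the divisor is a disjoint union of pieces $G\times_HD'$, with each $D'$ mapping to one such neighbourhood. Near a point of $M_C$ we decompose the whole curve in this way. Lifts through \'etale maps extend uniquely over nilpotent ideals, so our spaces are locally \'etale over products of the corresponding spaces with group $H$ and target $T$. The latter are obtained by completion from the $\cO_S$--modules
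\[
\mathbf J=(\cO(\widehat D)\otimes T)^H,\quad
\mathbf L=(\cO(\widehat D\setminus D_0)\otimes T)^H,\quad
\mathbf Z=(\cO(C\setminus D_0)\otimes T)^H .
\]
Locally on $S$, $\mathbf J$ is a countable product, and the module of polar parts $\mathbf L/\mathbf J$ is a countable sum, of finite free modules. A splitting of $\mathbf L\to\mathbf L/\mathbf J$ therefore shows that $(\cL_{D_0,D},\cJ_D)$ is a thickening. We write $F_D=F(\cL_D,\cJ_D)$.

The morphisms
\begin{equation}\label{enlarge}
\cL_{D_0}\longleftarrow\cL_{D_0,D}\longrightarrow\cL_D
\end{equation}
have types (A) and (B), so they give a map from the inverse image of $F_{D_0}$ to $F_D$. These maps are transitive for $D_0\subset D_1\subset D_2$. Indeed, a splitting for $D_2$ exhibits each $\cL_{D_i,D_j}$ as the product over $S$ of $\cJ_{D_j}$ with the formal space of polar parts along $D_i$. The inverse images act on the first factor and the direct images on the second.

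If $D$ is the orbit of a framed point of type $g$, then $(\cL_D,\cJ_D)=S\times(\cL_g,\cJ_g)$, where $\cL_g$ is the space of formal loops with $\gamma(\zeta t)=g\gamma(t)$. For $g=1$ the next statement is due to \cite{KV}.

\begin{proposition}\label{ident}
The direct image of $F(\cL_g,\cJ_g)$ under $\cJ_g\to X^g$ is $\MSVg$. Under this identification $d=Q$, and $\sG[\xi]$ is contraction with the vector field $\dot\gamma=\xi\partial_z\gamma$.
\end{proposition}

\begin{proof}
Write $x^j(\gamma)=\sum\gamma^j_nz^n$. The $\gamma^j_n$ with $n<0$ are normal coordinates. Let $b^j_{-n}$ and $\phi^j_{-n}$ act as $\gamma^j_n$ and $d\gamma^j_n$, and let $a^j_n$ and $\psi^j_n$ act as the Lie derivative and the contraction along $\partial/\partial\gamma^j_n$. This identifies the two sheaves locally, and gives the formulas for $Q$ and $\sG[\xi]$.

The transition maps of \cite[\S4]{FS} are obtained by exponentiating the action of invariant vector fields $f\partial_j$. Such a vector field acts by $[Q,\on{Res}f(b(z))\psi^j(z)]$, which is the Lie derivative along the induced vector field on $\cL_g$. It commutes with $d$ and kills $\vac$. So these transition maps are closed, semilinear over the induced change of coordinates on $\cL_g$, and preserve $\vac$. By Lemma \ref{rigid} they coincide with ours.
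\end{proof}

\section{Integration}

\subsection{Clean pairs}

\begin{definition}
A \emph{clean pair} is an embedding $(\cZ,M)\subset(\cL,\cJ)$ of thickenings, with $M$ closed in $\cJ$ and smooth of finite type over $S$, of the following local form. Near each point of $M$ there is a chart with \'etale coordinates $(u,x)$ on $\cJ$ and normal coordinates $(e_1,\dots,e_\ell,y)$, in which $\cZ=\{x=e=0\}$. We call such a chart \emph{adapted}. The \emph{excess bundle} $E$, of rank $\ell$, is the cokernel of the map of normal bundles $N_{M/\cZ}\to N_{\cJ/\cL}|_M$.
\end{definition}

If $D_0$ is ample, then $(\cZ_{D_0},M_C)\subset(\cL_{D_0,D},\cJ_D)$ is a clean pair with excess bundle $E_C$. Indeed, in a linear chart we have an exact sequence of projective modules
\[
0\to H^0(C,\cO\otimes T)^H\to\mathbf Z\to\mathbf L/\mathbf J\to H^1(C,\cO\otimes T)^H\to0 .
\]
Its first term $\mathbf U$ is also a direct summand of $\mathbf J$. So we can write
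\begin{equation}\label{split}
\mathbf J=\mathbf U\oplus\mathbf J_1,\qquad\mathbf Z=\mathbf U\oplus\mathbf Z_1,\qquad
\mathbf L=\mathbf U\oplus\mathbf J_1\oplus\mathbf E\oplus\mathbf Z_1,
\end{equation}
and take for $u,x,e,y$ linear coordinates on the four summands.

\subsection{Derived restriction}

Fix a clean pair. Let $R$ and $\overline R$ be the sections of $\Omega_\cL$ and $\Omega_\cZ$ over a small affine \'etale neighbourhood in $\cJ$. For a discrete $R$--module $N$ put
\[
B(N)=\varinjlim_{N'}\ \varprojlim_I\ \on{Bar}(\overline R/I\overline R,\,R/I,\,N').
\]
Here $N'$ runs over finitely generated graded submodules of $N$, $I$ runs over open graded ideals killing $N'$, and $\on{Bar}(K,A,N')$ is the bar complex with terms $K\otimes A^{\otimes i}\otimes N'$. This complex is functorial in $(R,\overline R,N)$. Compatible continuous derivations of $R$, $\overline R$ and $N$ act on it. Sheafifying, we obtain a complex supported on $M$, with a natural map $N\to B(N)$.

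\begin{lemma}\label{koszul}
In an adapted chart let $A=\C[x,e,dx,de]$. Then the natural map $\on{Bar}(\C,A,N)\to B(N)$ is a quasi-isomorphism. Thus $H_*B(N)=\Tor^A_*(\C,N)$.
\end{lemma}

\begin{proof}
We may assume that $N$ is finitely generated. Let $I_k$ be the closed ideal generated by all $e_i^k$ and $y_j^k$, and by $y_j,dy_j$ for $j>k$. These ideals are cofinal. The ring $R/I_k$ is flat over $A_k=A/(e_1^k,\dots,e_\ell^k)$, and $\overline R/I_k\overline R=\C\otimes_{A_k}R/I_k$. So the $k$-th bar complex computes $\Tor^{A_k}(\C,N)$. Consider the spectral sequences
\[
\Tor_i^{A_k}(\Tor_j^A(\C,A_k),N)\Rightarrow\Tor^A_{i+j}(\C,N).
\]
The Koszul resolution shows that $\Tor_j^A(\C,A_{k+1})\to\Tor_j^A(\C,A_k)$ is zero for $j>0$. Hence the inverse system $\Tor_i^{A_k}(\C,N)$ is pro-isomorphic to the constant system $\Tor_i^A(\C,N)$. The transition maps of the bar complexes are surjective, so the Milnor exact sequence gives the result.
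\end{proof}

\begin{proposition}\label{restr}
The complex $B(F(\cL,\cJ))$ has a single homology sheaf, in degree $\ell$, and is canonically isomorphic to $F(\cZ,M)\langle\ell\rangle$. The resulting morphism
\[
\res:F(\cL,\cJ)\to F(\cZ,M)\langle\ell\rangle
\]
commutes with $d$, and with $\iota_\theta$ for every vector field $\theta$ tangent to $\cZ$.
\end{proposition}

\begin{proof}
In an adapted chart $F=\Omega_\cJ\otimes\delta_e\otimes\delta_y$. The first factor is flat over $\C[x,dx]$. For the second, with $A'=\C[e,de]$, we have
\begin{equation}\label{normal}
\C\otimes^L_{A'}\delta_e=\C\otimes^L_{A'}R\Gamma_0A'\langle\ell\rangle=\C\langle\ell\rangle .
\end{equation}
By Lemma \ref{koszul}, the only homology of $B(F)$ is $\Omega_M\otimes\delta_y=F(\cZ,M)$. This identification is linear and commutes with $d$. By Lemma \ref{rigid}, it is independent of the chart as soon as the class corresponding to $\vac$ is.

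Up to a universal sign, this class is represented by
\[
c(e,\theta)=\sum_{\sigma}\on{sgn}(\sigma)\,1\otimes e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(\ell)}\otimes\iota_{\theta_1}\cdots\iota_{\theta_\ell}\vac,
\qquad\theta_i=\partial/\partial e_i .
\]
The same formula defines a cycle $c(e',\theta')$ for any vector fields $\theta'_i$ and any functions $e'_j$ vanishing on both $\cJ$ and $\cZ$. It suffices to prove that
\begin{equation}\label{det}
[c(e',\theta')]=\det(\theta'_ie'_j)|_M\,[c(e,\theta)].
\end{equation}

Form the analogue of $B$ from the rings of functions $\cO_\cZ,\cO_\cL$ and the module $\cO_\cJ$. The cycle $c(e',\theta')$ is the image of the shuffle product of the cycles $1\otimes e'_j\otimes1$ in this complex, under the map $\cO_\cJ\to F$ which sends $1$ to $\iota_{\theta'_1}\cdots\iota_{\theta'_\ell}\vac$. By the proof of Lemma \ref{koszul}, the first homology of this complex is the free $\cO_M$--module on the classes $[e_i]$. The functionals $f_0\otimes f_1\otimes f_2\mapsto(f_0f_2\,\theta_if_1)|_M$ vanish on boundaries, so $[e'_j]=\sum_i(\theta_ie'_j)|_M[e_i]$. Replacing $e'$ by $e$ therefore produces the factor $\det(\theta_ie'_j)|_M$.

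Next expand $\iota_{\theta'_1}\cdots\iota_{\theta'_\ell}\vac$ in products of contractions with the $\partial_{e_i}$ and $\partial_{y_j}$. By \eqref{normal}, only the part of $\delta_e$ of degree $-\ell$ contributes to homology. Replacing $\theta'$ by $\theta$ therefore produces the factor $\det(\theta'_ie_j)|_M$. Along $M$ the $de'_j$ are combinations of the $de_i$, so the product of the two factors is the determinant in \eqref{det}.

Finally, $d$ and $\iota_\theta$ act on $B(F)$ compatibly with $F\to B(F)$. On homology $\iota_\theta$ induces an operator of degree $-1$ satisfying the Leibniz rule, which must be the contraction on $F(\cZ,M)$.
\end{proof}

We say that a morphism of clean pairs has type (A), (B) or (C) if both $\cL_1\to\cL_2$ and $\cZ_1\to\cZ_2$ have this type, and the following further conditions hold.
\begin{itemize}
\item In case (B), there are adapted charts in which the coordinates $x,e$ of the second pair pull back to those of the first.
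\item In case (C), there are adapted charts in which the two systems of equations $(x,e)$ differ by an invertible $\cO_S$--linear substitution. Modulo $s$, $\cJ_1$ is cut out near $M_1$ by some of the coordinates of an adapted chart of the second pair. Moreover $M_1\subset M_2$, and $\cJ_2\setminus\cJ_1$ is a finite union of open substacks whose inclusions in $\cJ_2$ are affine.
\end{itemize}

\begin{lemma}\label{compat}
The morphism $\res$ commutes with the operations \textup{(A)}, \textup{(B)}, \textup{(C)} and with exterior products.
\end{lemma}

\begin{proof}
Write $B_i$ for the functor $B$ of the $i$-th pair. In case (A) we have a natural map $\varphi^{-1}B_2(F_2)\to B_1(F_1)$. In case (B) we have natural maps $B_1(F_1)\leftarrow B_2(F_1)\to B_2(F_2)$, and the first is a quasi-isomorphism by Lemma \ref{koszul}. In both cases the excess bundles correspond, and the induced map on homology is closed and (semi)linear. It preserves $\vac$ by \eqref{det}, so it is the canonical map. The same argument, with the shuffle map, applies to products.

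In case (C), the algebra $\Omega_S\otimes A$ is the same for the two pairs, and $\Tor^A(\C,N)=\Tor^{\Omega_S\otimes A}(\Omega_S,N)$. So $B_2(F_1)\to B_1(F_1)$ is a quasi-isomorphism. Represent $R\Gamma_{\cJ_1}$ by the finite augmented \v Cech complex $\check C$ of the given covering of $\cJ_2\setminus\cJ_1$. The terms of $\check C(F_2)$ are discrete modules. We compute the map $\check C(F_2)\to B_2(\check C(F_2))$ in two ways. By Lemma \ref{koszul}, the homology of $B_2$ commutes with localization, so this map is $R\Gamma_{\cJ_1}(\res_2)$. By the same lemma $B_2$ preserves quasi-isomorphisms of bounded complexes, so \eqref{support} identifies the map with $\res_1\langle-c\rangle$.

Comparing the targets gives a closed linear isomorphism of $F(\cZ_1,M_1)$ with the local cohomology of $F(\cZ_2,M_2)$ along $M_1$. We must show that it is the isomorphism \eqref{support}. By \eqref{mods} and case (A), we may work modulo $s$. Then $\cJ_1=\{u'=x'=0\}$, where $u'\subset u$ and $x'\subset x$ belong to an adapted chart of the second pair. Adjoining $u'$ to $y$ and $x'$ to $e$ gives an adapted chart of the first pair. In these charts the isomorphism is the tautological one in the variables $u'$, and in the variables $x'$ the assertion is our normalization \eqref{normal}.
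\end{proof}

\subsection{The trace}

\begin{proposition}\label{trace}
Let $(\cZ,M)$ be a thickening with $\pi:M\to S$ smooth and projective of relative dimension $r$. There is an $\Omega_S$--linear morphism
\[
\tr:R\pi_*F(\cZ,M)\to\Omega_S\langle-r\rangle
\]
which extends integration over the fibres on $\Omega_M\vac$. It commutes with $d$, with $\iota_\theta$ when $\theta$ lifts a vector field on $S$, with base change and products, with \textup{(B)}, and with \textup{(C)} when $M_1\subset M_2$.
\end{proposition}

\begin{proof}
The sheaf $F=F(\cZ,M)$ has an exhaustive filtration with quasi-coherent quotients on $M$. So $R^i\pi_*F=0$ for $i>r$, and it is enough to construct and compare maps of sheaves $R^r\pi_*F\to\Omega_S$. Over $\Omega_S$, the sheaf $F$ is generated in degrees $\le r$. By right exactness, so is $R^r\pi_*F$.

Filter the complex $(F,d)$ by $K^p=\Omega_S^{\ge p}F$. Since the cohomology of $\delta_y$ is $\C\vac$, the inclusion of the de Rham complex of $M$ is a filtered quasi-isomorphism. We have $F^{\ge p+r}\subset K^p$. The induced morphism of spectral sequences gives the first map in
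\[
R^r\pi_*F^{p+r}\to R^{p+2r}\pi_*\on{gr}_K^pF=\Omega_S^p\otimes R^{2r}\pi_*\Omega^\bullet_{M/S}\to\Omega_S^p,
\]
and the last map is the de Rham trace. This composite defines $\tr$.

The first differentials of the two spectral sequences are $d$ and the Gauss--Manin connection \cite{KO}, for which the de Rham trace is horizontal. So $\tr$ commutes with $d$. Its commutator with $\iota_\theta$ is $\Omega_S$--linear and lowers degree by $r+1$, so it vanishes on generators. The remaining operations induce the following maps on relative de Rham cohomology: base change, the K\"unneth map, the identity in case (B), and the Gysin map in case (C), where $\vac$ goes to the fundamental class. All of these preserve the de Rham trace.
\end{proof}

For a clean pair with $M$ projective over $S$ we define
\[
\int=\tr\circ\res:\ H^*(\cJ,F(\cL,\cJ))\to\Hg(S).
\]

\section{Correlation Functions}\label{seccorr}

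\subsection{Construction}

Let $C$ be a pointed curve, and let $D_0$ be the union of the marked orbits. A state at a framed point $p$ gives a cohomology class of $F_{Gp}$, by Proposition \ref{ident}. A state $\alpha$ at an unframed point gives the class $\on{ev}^*\alpha\cdot\vac$. So a tensor product $v$ of states gives a class in $H^*(\cJ_{D_0},F_{D_0})$. Let $v_D$ be its image in $H^*(\cJ_D,F_D)$ for $D\supset D_0$. If $D$ is ample, we set
\[
\Phi_C(v)=\int v_D,
\]
where the integral is taken for the clean pair $(\cZ_D,M_C)\subset(\cL_D,\cJ_D)$.

This does not depend on $D$. Indeed, for ample $D\subset D'$ the morphisms $\cL_D\leftarrow\cL_{D,D'}\to\cL_{D'}$, with the subspaces $\cZ_D=\cZ_D\to\cZ_{D'}$, are morphisms of clean pairs of types (A) and (B). For the second one, use the same $\mathbf J_1$ and $\mathbf E$ in \eqref{split}. So Lemma \ref{compat} and Proposition \ref{trace} apply. Any two ample divisors are contained in their union.

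An ample divisor need not exist over all of $S$. We deal with this by the approximation method of \cite{To}. Take a relatively very ample line bundle on $C$, and let $V\to S$ be the vector bundle of fibrewise sections of its $l$-th power, for $l\gg0$. Let $V^\circ\subset V$ be the open substack of sections which do not vanish on any irreducible component. Over $V^\circ$, the translates of the zero divisor of the universal section form an ample invariant Cartier divisor.

In each fibre, the complement of $V^\circ$ has codimension greater than $l$. The sheaves $\Omega^p_V$ are locally pulled back from $S$, so their depth along this complement is also greater than $l$. Hence
\begin{equation}\label{totaro}
H^q(V,\Omega^p_V)=H^q(V^\circ,\Omega^p_{V^\circ})\qquad(q<l),
\end{equation}
and the same holds after any base change of $S$.

For given $v$, the cohomological degrees of $\Phi(v)$ over $V^\circ$ are bounded independently of $l$. So for large $l$ this class extends uniquely to $V$. Its two inverse images on $V^\circ\times_SV^\circ$ agree, by base change and independence of the divisor. By \eqref{totaro} they agree on $V\times_SV$. Restricting to $V\times_S0$, we see that the class is the inverse image of a unique class on $S$, which we take as $\Phi_C(v)$. The same argument on $V_1\times_SV_2$ shows that it is independent of the choices.

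Any identity between correlation functions may be checked over $V^\circ$, so from now on we assume that an ample divisor exists. Property (1) follows from Lemma \ref{compat} and Proposition \ref{trace}. For (2), note that a state $\alpha$ of weight zero gives $\on{ev}^*\alpha\cdot\vac$ in any frame, and that adding a disjoint orbit to $D_0$ takes $v$ to $v\otimes\vac$.

\subsection{Ward identities}

The first identity in (3) holds because $\int$ commutes with $d$. For the others take $D=D_0$, so that $\cL_D=S\times\prod\cL_{g_i}$. Transport of maps along the infinitesimal flow of $\widetilde\theta$ defines a vector field $\widehat\theta$ on $\cL_D$, which lifts $\theta$ and is tangent to $\cZ_D$. It moves the $i$-th loop by $\dot\gamma_i=-\xi_i\partial_z\gamma_i$. By Proposition \ref{ident},
\[
\iota_{\widehat\theta}\,v=-\sum_i\sG[\xi_i]^{(i)}v .
\]
By Propositions \ref{restr} and \ref{trace}, $\int\iota_{\widehat\theta}\,v=\iota_\theta\int v$. This is the second identity. Taking the commutator with $d$ gives the third.

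\subsection{The two-point function}

For $\PP_g$ we take $D=D_0$. We have $M=X^g$ and $E=0$. In a linear chart, $\cZ_D$ consists of Laurent polynomials $\sum\gamma_nz^n$, with normal coordinates $\gamma_n$, $n\ne0$. Those with $n<0$ are the normal coordinates of the loop at $0$, and those with $n>0$ are the normal coordinates of the loop at $\infty$. So $\res$ is the inverse image (A), and it is given by
\begin{equation}\label{twopt}
(\alpha\,f_+\,\delta_-)\otimes(\beta\,f_-\,\delta_+)\longmapsto\pm(\alpha\wedge\beta)\,(f_+\delta_+)\,(f_-\delta_-).
\end{equation}
Here $\alpha,\beta\in\Omega_{X^g}$, while $f_\pm$ is a polynomial form and $\delta_\pm$ an element of the module $\delta$ in the variables $\gamma_n$ with $\pm n>0$.

Assign \emph{order} $1$ to $b_{-n},\phi_{-n}$ for $n>0$, and order $-1$ to $a_n,\psi_n$ for $n<0$. Let $\mathcal V^i$ be the span of the monomials of order $\ge i$. Changes of coordinates are generated by vector fields on $\cL_g$ tangent to the constant loops. They therefore preserve $\mathcal V^i$, and act on $\on{gr}_{\mathcal V}$ through their linear parts along $X^g$. In each conformal weight we obtain a finite filtration whose quotients are vector bundles on $X^g$.

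All elements of $\delta$ have order $\le0$, and only multiples of $\vac$ have order $0$. So \eqref{twopt} vanishes on $\mathcal V^i\otimes\mathcal V^j$ for $i+j>0$. On $\on{gr}^i\otimes\on{gr}^{-i}$ it takes values in $\Omega_{X^g}\vac$, and it is the wedge product tensored with the duality between polynomial forms and $\delta$. Its component of top degree is thus a perfect pairing of vector bundles with values in the canonical bundle of $X^g$. By Serre duality, the five lemma and induction on the filtration, $\eta$ is perfect in each weight. The Ward identity for $\theta=0$ and $\widetilde\theta=z\partial_z$ gives $\eta(L_0v,w)=\eta(v,L_0w)$. This proves (4).

\subsection{The three-point function}

Let $\tau$ vary over $\A^1$, and work modulo $d\tau$. Let $D_1$ be the union of the orbits of $0$ and $\tau$ in $\PP_g\times\A^1$. Local sections $a$ of $\MSV$ and $v$ of $\MSVg$ give a section $a\otimes v$ of $F_{D_1}[\tau^{-1}]$. Over $\C[\tau]/(\tau^l)$ the divisor $D_1$ has the same support as the orbit of $0$. So this section has a Laurent expansion $Y'(a,\tau)v$ with coefficients in $\MSVg$. By base change, the Laurent expansion of the three-point function at $\tau=0$ is $\eta(Y'(a,\tau)v,w)$. The three-point function is a Laurent polynomial, so it remains to show that $Y'=Y^g$ on local sections.

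If $a=f\vac$ and $v=f'\vac$ for functions $f,f'$, then both sides equal $f(\gamma(\tau))f'(\gamma(0))\vac$. Now let $\chi(z)$ be one of the free fields in a linear chart. Let $\rho=z^\lambda(z-\tau^m)^n$, with $n\in\Z$ and with $\lambda$ chosen so that $\rho\chi$ involves only integral powers of $z$. The total residue of $\rho\chi\,dz$ along $D_1$ is an operator on $F_{D_1}$ modulo $d\tau$. For $b,\phi$ it is multiplication by a linear function or by its differential, and for $a,\psi$ it is the Lie derivative or contraction along a constant vector field.

For $\tau\ne0$ this operator is the sum of the residue at $z=\tau^m$, acting on $a$, and the residue at $z=0$, acting on $v$. Over $\C[\tau]/(\tau^l)$ it is the residue at $0$, with $\rho$ expanded in non-negative powers of $\tau$. The resulting identity for $Y'$ is the twisted Jacobi identity for the field $\chi$, which $Y^g$ also satisfies. Linear combinations of the functions $\rho$ over $\C[\tau^{\pm1}]$ have arbitrary Laurent expansions, to any finite order, at the two points. So these operators generate all $a\otimes v$ from functions, and $Y'=Y^g$. This proves (5).

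\subsection{Sewing}

Let $C$ be sewn from $C'$. After passing to $V^\circ$, the base is still locally a product with $\Delta_k$. The new nodes form a divisor, with local equation $t_+^m+t_-^m$. Let $D_0\subset C$ now be the union of these nodes and the remaining marked orbits, and let $D\supset D_0$ be ample. Let $D_0'\subset D'$ be the preimages of these sets in $C'$. They are divisors, as one sees modulo $s$.

Since $s$ is nilpotent, $C\setminus D=C'\setminus D'$, and the punctured formal neighbourhoods of $D$ and $D'$ also coincide. Modulo $s$, $\cJ_D$ is the preimage of the diagonal under
\[
(\on{ev}_+,\on{ev}_-):\cJ_{D'}\to X^g\times X^g .
\]
Hence $\cL_D\to\cL_{D'}$ has type (C), with $c=\dim X^g$. The same holds for $\cL_{D_0}\to\cL_{D_0'}$ and $\cL_{D_0,D}\to\cL_{D_0',D'}$.

Together with $\cZ_D\to\cZ_{D'}$, the first of these is a morphism of clean pairs of type (C). Indeed, near a point of $M_C$ we may use the same charts of $X$ for both curves. Then $\mathbf L$ and $\mathbf Z$ are the same for both, and the two systems of equations are bases of the continuous dual of $\mathbf L/\mathbf Z$. Modulo $s$ we have $\mathbf J'/\mathbf J=T^g\otimes\cO_S$, and $\mathbf U'/\mathbf U$ is a direct summand of it, so the decompositions \eqref{split} can be chosen compatibly. Finally, an affine covering of the complement of the diagonal gives the required covering of $\cJ_{D'}\setminus\cJ_D$.

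The isomorphisms \eqref{support} commute with the two maps defined by \eqref{enlarge}. Indeed, by \eqref{univ} the two ways around each square differ by a function $f$ with $df=0$. Modulo $s$ both take $\vac$ to the fundamental class of the preimage of the diagonal, so $f=1$ by \eqref{mods}.

Lemma \ref{compat} and Proposition \ref{trace} now show that $\Phi_C(v)$ is the value of $\Phi_{C'}$ on the image of $v\otimes\vac$ under $F_{D_0}\to F_{D_0'}\langle c\rangle$. The nodes are disjoint from the other marked orbits, so this map is the identity on $v$. On the remaining factor it depends only on the formal curve $t_+t_-=s$. Therefore
\begin{equation}\label{sew}
\Phi_C(v)=\Phi_{C'}(v\otimes P)
\end{equation}
for a tensor $P\in\Omega_{\Delta_k}\otimes\HH^g\otimes\HH^{g^{-1}}$ which is independent of $C'$. Here we have used the K\"unneth formula, which follows from the filtration $\mathcal V$.

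To find $P$, sew $\PP_g$ to $\PP_{g^{-1}}$ at their points $0$. The result is the restriction to $\Delta_k$ of the projective family $t_+t_-=s$ over $\A^1$. For $s\ne0$ this is $\PP_g$ with the frames $t_+/s$ and $1/t_+$. The Ward identities for $\theta=s\partial_s$ read
\[
\on{Lie}_\theta\Phi(v,w)=m\,\Phi(L_0v,w),\qquad\iota_\theta\Phi(v,w)=m\,\Phi(\sG_0v,w).
\]
At $s=1$ we have $\Phi=\eta$. Hence $\Phi(v,w)=\eta(q^{L_0}(1+\frac{dq}q\sG_0)v,w)$ for $s\ne0$, and so on all of $\A^1$. Comparing with \eqref{sew}, and using that $\eta$ is perfect, we obtain $P=P_g$. This proves (6).

\section{Orbifold Gromov--Witten Classes}\label{secGW}

\subsection{Reminder on degree zero classes}

Let $S$ be the stack of $n$--pointed admissible $G$--covers of stable curves of genus $\mathsf g$, with monodromies $g_1,\dots,g_n$ (see \cite{JKK}). It is smooth and has a projective coarse space. Let $C$ be the universal cover. Then $M_C$ is the stack of twisted stable maps to $[X/G]$ of degree zero, with a point of the cover chosen over each marking. Its virtual class is $c_{\on{top}}(E_C)\cap[M_C]$, see \cite{AGV}.

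The right hand side of (7) is therefore the degree zero Gromov--Witten class in its $G$--equivariant form. The usual classes on $\overline{\mathcal M}_{\mathsf g,n}$ are obtained, up to the standard normalization, by restricting to invariant states and pushing forward. For $\mathsf g=0$ and $n=3$ they are the structure constants of the Chen--Ruan product \cite{CR,FG}.

By the Riemann--Roch theorem, $r-\ell=(1-\mathsf g)\dim X-\sum\on{age}(g_i)$. So if the bidegrees of states are shifted by the age, as in \cite{FS}, then $\Phi_C$ lowers both degrees by $(1-\mathsf g)\dim X$. In particular, for $\mathsf g\ge2$ and $\dim X>0$ the correlation functions lie in the higher cohomology of the base. This is why we work with families throughout.

\subsection{Realization of the degree zero classes}

Property (7) is a special case of the following proposition, which completes the proof of Theorem \ref{main}.

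\begin{proposition}
Let $S$ be smooth, and let $D$ be the support of an ample invariant relative Cartier divisor. For $\alpha\in H^*(\cJ_D,\Omega_{\cJ_D})$ we have
\[
\int\alpha\vac=\pi_*\big(\alpha|_{M_C}\cdot c_\ell(E_C)\big).
\]
\end{proposition}

\begin{proof}
We drop the subscripts, and deform $\cL$, $\cJ$ and $\cZ$ to the normal cones of $M$. This gives a clean pair over $S\times\A^1$, with adapted charts $(u,x/\hbar,e/\hbar,y/\hbar)$. The transition functions are regular at $\hbar=0$, because the coordinates $x,e,y$ of any adapted chart vanish on $M$. Pull $\alpha$ back to this family. Over $\hbar\ne0$ the family is constant, and the restriction map $\Hg(S\times\A^1)\to\Hg(S\times\mathbb G_m)$ is injective. So the integral can be computed at $\hbar=0$.

At $\hbar=0$ the class $\alpha$ becomes the inverse image of $\alpha|_M$, and the normal coordinates transform linearly. Put $N=N_{\cJ/\cL}|_M$ and $N_0=N_{M/\cZ}$, and denote completion along the zero section by a hat. Forgetting the coordinates $x$ gives a morphism of type (A) to the clean pair $(\widehat N_0,M)\subset(\widehat N,M)$. It is an isomorphism on $\cZ$, so we may integrate $\alpha|_M\vac$ over this pair instead.

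The bundle $N$ consists of polar parts of invariant sections of $u^*T_X$ along $D$. Those of a sufficiently large bounded order form a subbundle $W$ of finite rank which maps onto $E$. Let $W_0$ be the kernel of $W\to E$. By (B) we may replace $N_0\subset N$ by $W_0\subset W$. By (C) we may then replace $\widehat W_0\subset\widehat W$ by the projective completions $\overline W_0\subset\overline W$, regarded as trivial thickenings, and replace $\vac$ by the fundamental class of the zero section.

For this last pair, $\res$ is the restriction of forms and $\tr$ is integration over the fibres. The class of the zero section in $\overline W$ is $c_{\on{top}}(W(1))$. It restricts to $c_{\on{top}}(W_0(1))\,c_\ell(E(1))$, which is $c_\ell(E)$ times the class of the zero section in $\overline W_0$. The formula follows.
\end{proof}

\subsection{Positive degree}

It is natural to ask whether one can add corrections to $\Phi$, with the vertex operators in (5) allowed to change, so that (7) holds with maps of all degrees. The answer is negative.

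\begin{theorem}\label{nogo}
Let $X=\PP^1$ and $G=\{1\}$, and let $h\in\HH_0$ be the class of a point. There is no system of even maps $\Phi_C$, with coefficients in the field $K=\C((\mathsf u))$, which satisfies \textup{(1)--(4)} and \textup{(6)} of Theorem \ref{main} and whose three-point function defines the quantum product $h*h=\mathsf u$ on $\HH_0\otimes K$.
\end{theorem}

\begin{proof}
We first compute the space $\HH_1$ of states of weight one. In degree $-1$ the sheaf is $T_X$, generated by $\psi_{-1}$. In degree $0$ it has a filtration with successive quotients $\Omega^1_X$, $\cO_X$, $T_X$, generated by $b_{-1}$, $\phi_0\psi_{-1}$, $a_{-1}$. The connecting map $H^0(\cO_X)\to H^1(\Omega^1_X)$ takes $1$ to the obstruction to globalizing the current $J$, which is a non-zero multiple of $c_1(X)$ by \cite[\S4]{MSV}. So in both degrees the cohomology is $H^0(T_X)$. The degrees $1$ and $2$ are dual to these, by Theorem \ref{main}(4).

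Thus $\HH_1$ consists of four copies of the adjoint representation of $SL_2$, in bidegrees $(-1,0)$, $(0,0)$, $(1,1)$ and $(2,1)$. Its odd part has dimension $6$. It has no invariants, so $L_{-1}h=0$.

Suppose that the system exists, and consider its components of bidegree $(0,0)$. By the Ward identities, a correlation function on the sphere does not depend on the position of a point carrying $h$. Define an operator $\mu$ by letting $\eta(\mu v,w)$ be the correlation function of $v$ at $0$, $h$ at $1$ and $w$ at $\infty$. It is even. It preserves weight, by the Ward identity for $z\partial_z$. It is self-adjoint, by the symmetry $z\mapsto1/z$.

Now take $v,w\in\HH_1$, and insert a second copy of $h$ at a point $x$. The resulting function of $x$ is constant. As $x\to1$, the curve degenerates to a nodal curve with both copies of $h$ on a new component. By (6) with $k=1$ and by (2), the constant is $\mathsf u\,\eta(v,w)$. On the other hand, sewing two three-pointed spheres gives our curve with $x=s$ and with the frame $z/s$ at $0$. This change of frame multiplies the correlation function by $s$. By (6) with $k=2$, the constant is $\eta(\mu^2v,w)$. Hence $\mu^2=\mathsf u$ on $\HH_1\otimes K$.

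On the odd part of $\HH_1\otimes K$, the form $\eta$ is alternating and non-degenerate. Over $K(\sqrt{\mathsf u})$ this space is the orthogonal direct sum of the two eigenspaces of $\mu$. They are Galois conjugate, so each has dimension $3$. But a space of odd dimension has no non-degenerate alternating form.
\end{proof}

\end{document}
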